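\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathcal R}

\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\title[The sum of the reciprocals of the Fibonacci numbers]
{The sum of the reciprocals of the Fibonacci numbers\\
is not algebraic of degree at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sum $\sum_{k\geq 1} 1/F_k$ of the reciprocals of the Fibonacci numbers
is neither a quadratic nor a cubic irrational.
The same holds for the alternating sum, and for every Lucas sequence of the first kind
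whose characteristic roots are real quadratic units.
For the proof we attach to the corresponding Lambert series a family of monic polynomials
with coefficients in~$\QQ(z)$.
These polynomials satisfy a functional equation, which makes them small at both real places of the quadratic field.
We estimate their orders at $z=0$ and their poles at the roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_1 = F_2 = 1$, $F_3 = 2, \ldots$ be the Fibonacci numbers and
\begin{equation*}
\psi = \sum_{k\geq 1} \, \frac{1}{F_k} = 3.35988\ldots
\end{equation*}
be the sum of their reciprocals. It is an open problem whether $\psi$ is transcendental.
The following facts are known.

\begin{itemize}
\item[(i)]
The number~$\psi$ is irrational. This is due to Andr\'e-Jeannin\,\cite{AJ}; see\,\cite{Du} for another proof.

\item[(ii)]
By Bundschuh and V\"a\"an\"anen\,\cite{BV}, it does not belong to~$\QQ(\sqrt 5)$.
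Irrationality measures can be found in\,\cite{BV, MP}.

\item[(iii)]
The sums $\sum 1/F_{2k-1}$ and $\sum 1/F_k^2$ are transcendental\,\cite{DNNS}.
The proof expresses them through modular and quasimodular forms; no such expression is known for~$\psi$.
\end{itemize}

In this article we settle the question of the algebraicity of~$\psi$ in degrees two and three.
We work with the following sequences. Fix $\delta = \pm 1$ and an integer $T\geq 1$, with $T\geq 3$ if $\delta = 1$, and set
\begin{equation*}
U_0 = 0, \qquad U_1 = 1, \qquad U_{k+2} = T\, U_{k+1} - \delta\, U_k .
\end{equation*}

\begin{theorem}\label{th-main}
For $\varepsilon = \pm 1$, the real number
\begin{equation*}
\xi = \sum_{k\geq 1} \, \frac{\varepsilon^k}{U_k}
\end{equation*}
is not algebraic of degree~$\leq 3$. In other words, $1$, $\xi$, $\xi^2$, $\xi^3$ are linearly independent over~$\QQ$.
\end{theorem}

For $(T,\delta) = (1,-1)$, $(2,-1)$, $(3,1)$ the numbers~$U_k$ are respectively the Fibonacci numbers,
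the Pell numbers, and the numbers~$F_{2k}$.
We do not prove that $\xi$ is transcendental: our estimates stop at degree three (see Remark\,\ref{rem-four}).

Theorem\,\ref{th-main} is deduced from three results on a family of polynomials, which we now define.
Let $z$ be a variable and set
\begin{equation*}
q = \delta z^2, \qquad
f(z) = \sum_{k\geq 1} \, \frac{z^k}{1-q^k} \, , \qquad
H_j = \sum_{k=1}^{j} \, \frac{z^k}{1-q^k} \quad (j\geq 0).
\end{equation*}
Let $\RR$ be the $\QQ(z)$-vector space of rational functions of a second variable~$x$
with basis the functions $x^r$ ($r\in \ZZ$) and $1/(1-q^jx)$ ($j\geq 1$).
Define a linear map $L: \RR \to \QQ(z)[X]$ by
\begin{equation}\label{def-L}
L(x^r) = \frac{1}{1-zq^r}
\quad\text{and}\quad
L\left( \frac{1}{1-q^jx} \right) = z^{-j} \, (X - H_{j-1}) .
\end{equation}
One may think of $L(g)$ as the sum $\sum_{k\geq 0} z^k g(q^k)$, in which $f(z)$ has been replaced by the variable~$X$.
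Note however that this sum diverges when $g$ has a pole at~$0$.
For integers $0 \leq t \leq n-1$ we set
\begin{equation*}
\Pi_n(x) = \prod_{j=1}^n \, (1-q^jx) , \qquad
M_{n,t} = \left( L\left( \frac{x^{a+b-t}}{\Pi_n(x)} \right) \right)_{0\leq a,b \leq n-1} .
\end{equation*}

The entries of the Hankel matrix~$M_{n,t}$ are computed by partial fractions. Write
\begin{equation*}
x_j = q^{-j}, \qquad \ell_j(x) = \frac{\Pi_n(x)}{1-q^jx} \, , \qquad
\gamma_j = \frac{z^{-j} \, x_j^{-t}}{\ell_j(x_j)} \qquad (1\leq j \leq n).
\end{equation*}
For $0\leq c \leq 2n-2$ we have
\begin{equation}\label{eq-partial}
\frac{x^{c-t}}{\Pi_n(x)} = S_c(x) + \sum_{j=1}^n \, \frac{z^j \gamma_j \, x_j^c}{1-q^jx} \, ,
\end{equation}
where $S_c$ is a Laurent polynomial in~$x$.
Its coefficients lie in~$\ZZ[q,q^{-1}]$ because the two extreme coefficients of~$\Pi_n$ are units of this ring.
Every exponent~$r$ occurring in~$S_c$ satisfies
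\begin{equation}\label{eq-exponents}
0 \leq r \leq c-t-n \qquad\text{or}\qquad c-t \leq r \leq -1 .
\end{equation}
The $(a,b)$-entry of~$M_{n,t}$ is therefore
\begin{equation}\label{eq-entry}
L(S_{a+b}) + \sum_{j=1}^n \, \gamma_j \, (X - H_{j-1}) \, x_j^{a+b} .
\end{equation}
Since $\ell_j(x_j) = \prod_{i\neq j} (1 - x_j/x_i)$, the coefficient of~$X^n$ in~$\det M_{n,t}$ is
\begin{equation*}
\prod_{j=1}^n \gamma_j \, \prod_{i<j} \, (x_i - x_j)^2 = \pm \prod_{j=1}^n \, z^{-j} x_j^{n-1-t} .
\end{equation*}
Hence, for the appropriate sign,
\begin{equation}\label{def-P}
P_{n,t}(z,X) = \pm \, z^{(2n-1-2t)\, n(n+1)/2} \, \det M_{n,t}
\end{equation}
is a monic polynomial of degree~$n$ in~$X$.

We call the pair~$(n,t)$ \emph{balanced} if $t = \lfloor n/2 \rfloor$ or $t = n - 1 - \lfloor n/2 \rfloor$.
The order at $z=0$ of a Laurent series is denoted by~$\ord$.
We first describe the behaviour of~$P_{n,t}$ at $z=0$ and $z=\infty$.

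\begin{theorem}\label{th-order}
(a) For $0\leq t \leq n-1$ we have the functional equation
\begin{equation*}
P_{n,t}(\delta/z, -X) = (-1)^n \, P_{n,n-1-t}(z,X) .
\end{equation*}

(b) If $(n,t)$ is balanced, then
\begin{equation*}
\ord P_{n,t}(z,f(z)) \geq \frac{17}{24} \, n^3 - O(n^2) .
\end{equation*}

(c) If $(n,t)$ is balanced, then every coefficient of the polynomial~$P_{n,t}$ has order at least $- n^3/48 - O(n^2)$.
\end{theorem}

The other poles of~$P_{n,t}$ are roots of unity. They are controlled by the next result.

\begin{theorem}\label{th-denom}
For every balanced pair~$(n,t)$ there is a product~$\Omega_{n,t}(z)$ of $O(n^2\log n)$ cyclotomic polynomials
such that $\Omega_{n,t} \, P_{n,t} \in \ZZ[z,z^{-1},X]$ and
\begin{equation*}
\deg \Omega_{n,t} \leq \left( \frac{13}{3\pi^2} + o(1) \right) n^3 .
\end{equation*}
\end{theorem}

The last ingredient is a non-vanishing statement.

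\begin{theorem}\label{th-nonzero}
Let $z_0$ be a complex number with $0 < |z_0| < 1$.
Then $P_{n,\lfloor n/2 \rfloor}(z_0,f(z_0)) \neq 0$ for infinitely many~$n$.
\end{theorem}

\begin{rem}
Hankel determinants were applied to the values of $q$-series by B\'ezivin\,\cite{Be}.
Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin\,\cite{KRVZ} extracted cyclotomic factors from them
to show that values of the $q$-exponential function are not quadratic.
Zudilin\,\cite{Zu1} used them for the irrationality of generalized $q$-logarithms;
see\,\cite{Br, Zu2} for general determinantal criteria.
Interpolation of Lambert series along a geometric progression goes back to Borwein\,\cite{Bo}.
The idea of taking the Hankel determinant of a functional on rational functions with many simple poles,
and of viewing it as a polynomial in the constant under study, comes from Fauzan's work on~$\zeta(5)$\,\cite{Fa};
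see also\,\cite{FLSZ}. We need none of the theorems of these papers.

What brings us to degree three is the pole of order about~$n/2$ at $x=0$.
With this choice the functional equation preserves the family of polynomials,
so that Theorem\,\ref{th-order}\,(b) can be used at both real places of the quadratic field.
It also keeps the exponents~$r$ in\,\eqref{def-L} between $-n/2$ and~$n/2$, which limits the denominators.
\end{rem}

We derive Theorem\,\ref{th-main} from the three other theorems in Section\,\ref{sec-applic},
and we prove the latter in Section\,\ref{sec-proofs}.
Two classical identities on determinants are recalled in Appendix\,\ref{sec-det}.

\section{Reciprocal sums of Lucas sequences}\label{sec-applic}

Let $\alpha > 1$ and $\beta = \delta/\alpha$ be the roots of $Y^2 - TY + \delta$.
They are conjugate units of the real quadratic field $K = \QQ(\alpha)$, and $U_k = (\alpha^k - \beta^k)/(\alpha-\beta)$.
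In this section we set $z_0 = \varepsilon/\alpha$. Then $\delta z_0^2 = \beta/\alpha$, whence
\begin{equation}\label{eq-xi}
\xi = (\alpha - \beta) \, f(z_0) .
\end{equation}

Let us first turn the orders in Theorem\,\ref{th-order} into inequalities between complex numbers.

\begin{lemma}\label{lem-size}
Let $(n,t)$ be balanced and let $\theta$ be a fixed complex number. As $n$ tends to infinity,
\begin{eqnarray*}
\log |P_{n,t}(z_0,f(z_0))| & \leq & \left( -\frac{17}{24} + o(1) \right) n^3 \log \alpha , \\
\log |P_{n,t}(z_0,\theta)| & \leq & \left( \frac{1}{48} + o(1) \right) n^3 \log \alpha .
\end{eqnarray*}
\end{lemma}

\begin{proof}
Let $X(z)$ be either~$f(z)$ or the constant~$\theta$, and let $\kappa$ be $17/24$ or~$-1/48$ accordingly.
Fix $R$ with $|z_0| < R < 1$ and put $p = \prod_{k\geq 1} (1-R^{2k}) > 0$.
The implied constants below may depend on $R$ and~$\theta$.

For $|z| = R$ and $|x|=1$ we have $|\Pi_n(x)| \geq p$ and $|\ell_j(x_j)| \geq p^2$.
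Thus $\gamma_j x_j^c = O(R^{-5n^2})$ for $0\leq c\leq 2n-2$.
By\,\eqref{eq-partial} and Cauchy's inequality, the coefficients of~$S_c$ are $O(nR^{-5n^2})$.
The numbers $L(x^r)$, $H_j$ and~$X(z)$ are uniformly bounded on the circle $|z|=R$.
So the entries\,\eqref{eq-entry} are $O(n^2R^{-5n^2})$, and on this circle
\begin{equation*}
\log |P_{n,t}(z,X(z))| \leq 5n^3 \log (1/R) + O(n\log n) .
\end{equation*}
By Theorem\,\ref{th-order} there is an integer $N = \kappa n^3 + O(n^2)$ such that
$z^{-N} P_{n,t}(z,X(z))$ is holomorphic in the open unit disc. The maximum principle yields
\begin{equation*}
\limsup_{n\to\infty} \, n^{-3} \log |P_{n,t}(z_0,X(z_0))| \leq \kappa \log (|z_0|/R) + 5 \log(1/R) .
\end{equation*}
It remains to let $R$ tend to~$1$.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{th-main}]
Suppose that $\xi$ is algebraic of degree~$\leq 3$. Set $E = K(\xi)$ and $d = [E:K]$.
Let $\tau$ be the number of embeddings $\sigma: E \to \CC$ such that $\sigma(\xi) = \xi$.
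If $\xi\in K$, then $d=1$ and $\tau\geq 1$.
If $\xi\notin K$, then $\QQ(\xi)$ is a cubic field or a quadratic field different from~$K$.
It does not contain~$\alpha$, so that $d \in \{2,3\}$ and $\tau = 2$.

By\,\eqref{eq-xi} the number~$f(z_0)$ belongs to~$E$. Choose an integer $b\geq 1$ such that $bf(z_0)$ is an algebraic integer.
Set $t = \lfloor n/2 \rfloor$ and
\begin{equation*}
\eta_n = b^n \, \Omega_{n,t}(z_0) \, P_{n,t}(z_0,f(z_0)) \in E .
\end{equation*}
As $z_0$ is a unit, $\eta_n$ is an algebraic integer by Theorem\,\ref{th-denom}.
By Theorem\,\ref{th-nonzero} it is non-zero for infinitely many~$n$. We now bound its $2d$ conjugates.

If $\sigma$ fixes~$\alpha$, then $\sigma(z_0) = z_0$ and $\sigma(\alpha-\beta) = \alpha - \beta$.
Otherwise, $\sigma(z_0) = \delta/z_0$ and $\sigma(\alpha-\beta) = \beta - \alpha$.
Each case occurs $d$~times. In view of Theorem\,\ref{th-order}\,(a), in both cases we have
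\begin{equation*}
\left| \sigma \bigl( P_{n,t}(z_0,f(z_0)) \bigr) \right|
= \left| P_{n,t'}\left( z_0, \frac{\sigma(\xi)}{\alpha-\beta} \right) \right| ,
\end{equation*}
where $t' = t$ or $t' = n-1-t$.
So the first inequality of Lemma\,\ref{lem-size} applies to $\tau$~embeddings and the second one to the $2d-\tau$ others.

Let $\Phi$ be a cyclotomic polynomial. Up to sign it is a product of factors $(1-z^k)^{\pm 1}$ with distinct~$k$.
Therefore $\log |\Phi(\pm z_0)|$ is bounded independently of~$\Phi$.
Moreover, $|\Phi(\delta/z_0)| = \alpha^{\deg \Phi} \, |\Phi(\delta z_0)|$. By Theorem\,\ref{th-denom},
\begin{equation*}
\log |\Omega_{n,t}(z_0)| = o(n^3)
\quad\text{and}\quad
\log |\Omega_{n,t}(\delta/z_0)| \leq \left( \frac{13}{3\pi^2} + o(1) \right) n^3 \log\alpha .
\end{equation*}

Adding up, we obtain $\log |N_{E/\QQ}(\eta_n)| \leq (\Lambda + o(1)) \, n^3 \log\alpha$, where
\begin{equation*}
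\Lambda = \frac{13\, d}{3\pi^2} - \frac{17\, \tau}{24} + \frac{2d-\tau}{48} \, .
\end{equation*}
This expression decreases with~$\tau$, and Table\,\ref{tableL} shows that it is negative in all cases.
Hence the norm of~$\eta_n$ tends to~$0$, although it is a non-zero integer for infinitely many~$n$.
This contradiction proves the theorem.
\end{proof}

\begin{table}[ht]
\caption{\emph{The constant $\Lambda$}}\label{tableL}
\renewcommand\arraystretch{1.3}
\noindent\[
\begin{array}{|c|c||c|c|}
\hline
d & \tau & \Lambda & \text{approximate value} \\
\hline\hline
1 & 1 & 13/(3\pi^2) - 11/16 & -0.248 \\
\hline
2 & 2 & 26/(3\pi^2) - 11/8 & -0.497 \\
\hline
3 & 2 & 13/\pi^2 - 4/3 & -0.016 \\
\hline
\end{array}
\]
\end{table}

\begin{rem}\label{rem-four}
The cubic case comes down to the inequality $\pi^2 > 39/4$.
For $d=4$ and $\tau=2$ one finds $\Lambda = 0.46\ldots$, and the argument gives nothing.
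\end{rem}

\section{Proofs}\label{sec-proofs}

The proofs of Theorems\,\ref{th-order},\,\ref{th-denom} and\,\ref{th-nonzero} are independent of one another.

\subsection{Proof of Theorem\,\ref{th-order}}

(a) \emph{(Functional equation)}
Let $g\mapsto g^*$ be the automorphism of~$\QQ(z,x,X)$ defined by $z^* = \delta/z = z/q$, $x^* = 1/x$ and $X^* = -X$.
Then $q^* = 1/q$ and $H_j^* = -H_j$. We claim that
\begin{equation}\label{eq-star}
L(g)^* = L(x^{-1} g^*) \qquad (g\in \RR).
\end{equation}
It suffices to check this on the basis. For $g = x^r$ both sides are equal to $1/(1-zq^{-r-1})$.
For $g = 1/(1-q^jx)$ we have $x^{-1}g^* = -q^j g$, and both sides are equal to $-q^jz^{-j}(X - H_{j-1})$.

Now $\Pi_n^* = (-1)^n q^{-n(n+1)/2} x^{-n} \, \Pi_n$.
By\,\eqref{eq-star}, the $(a,b)$-entry of~$M_{n,t}^*$ is
\begin{equation*}
(-1)^n q^{n(n+1)/2} \, L\left( \frac{x^{a'+b'-(n-1-t)}}{\Pi_n(x)} \right) ,
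\end{equation*}
where $a' = n-1-a$ and $b' = n-1-b$.
Thus $P_{n,t}^*$ is a $\QQ(z)$-multiple of~$P_{n,n-1-t}$. Its leading coefficient is~$(-1)^n$, which proves Part\,(a).

(b) \emph{(The order for $X = f(z)$)}
Let $L_f: \RR \to \QQ((z))$ be obtained from~$L$ by setting $X = f(z)$. Interchanging two summations, we have
\begin{equation*}
\sum_{r\geq 0} \, \frac{q^{jr}}{1-zq^r} = \sum_{k\geq 0} \, \frac{z^k}{1-q^{j+k}} = z^{-j} \, (f(z) - H_{j-1})
\qquad (j\geq 1).
\end{equation*}
Consequently, if $g = \sum_r c_r x^r$ is the Laurent expansion at $x=0$ of an element of~$\RR$, then
\begin{equation}\label{eq-Lf}
L_f(g) = \sum_r \, \frac{c_r}{1-zq^r} \, ,
\end{equation}
the series being $z$-adically convergent. We draw two consequences from\,\eqref{eq-Lf}.

First, $1/(1-zq^r)$ has non-negative order for every $r\in\ZZ$.
So if all~$c_r$ have order~$\geq N$, then $\ord L_f(g) \geq N$.
The same is true of the tensor powers of~$L_f$, applied to functions of several variables.

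Secondly, for every integer $s\geq 0$,
\begin{equation}\label{eq-shift}
L_f(g) = \sum_{k=0}^{s-1} \, z^k g(q^k) + z^s L_f\bigl( g(q^sx) \bigr) .
\end{equation}

By Lemma\,\ref{lem-det}\,(1) of the appendix,
\begin{equation}\label{eq-Heine}
n! \, \det M_{n,t} = L^{\otimes n}(W) ,
\quad\text{where}\quad
W = \prod_{i<l} \, (y_i - y_l)^2 \, \prod_{i=1}^n \, \frac{y_i^{-t}}{\Pi_n(y_i)} \, .
\end{equation}
Set $X = f(z)$, apply\,\eqref{eq-shift} with $s = \lfloor n/2 \rfloor$ in each variable, and expand.
In each term a variable~$y_i$ is treated in one of two ways.
Either it is set equal to~$q^{k_i}$ with $0\leq k_i < s$;
or it is replaced by~$q^sy_i$ before $L_f$ is applied, in which case we put $k_i = s$.
The term vanishes unless the integers $k_i < s$ are distinct.
Since $W$ is symmetric, we may assume that $k_1 \leq \cdots \leq k_n$.
In a non-zero term we then have $k_i \geq i-1$ for $i\leq s$, and $k_i = s$ for $i>s$.

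After the substitutions, the coefficients of $y_i - y_l$ ($i<l$) have order~$\geq 2k_i$,
the coefficient of~$y_i^{-t}$ has order~$-2tk_i$, and those of~$1/\Pi_n(y_i)$ have order~$\geq 0$.
The order of the term is therefore at least
\begin{equation*}
2 \sum_{i=1}^n \, \bigl( 2(n-i) - t \bigr) \, k_i
\; \geq \; 2 \sum_{i=1}^n \, \bigl( 2(n-i) - t \bigr) \min(i-1,s) ,
\end{equation*}
where we used that $2(n-i) - t > 0$ for $i\leq s$.
As $t = n/2 + O(1)$, the right-hand side is equal to
\begin{equation*}
n^3 \int_0^1 (3-4u) \min(u,1/2) \, du + O(n^2) = \frac{5}{24} \, n^3 + O(n^2) .
\end{equation*}
The exponent of~$z$ in\,\eqref{def-P} is $n^3/2 + O(n^2)$, and $5/24 + 1/2 = 17/24$. This proves Part\,(b).

(c) \emph{(The order of the coefficients)}
By\,\eqref{eq-entry}, for any polynomial~$h$ of degree~$\leq 2n-2$ we have
\begin{equation*}
L\left( \frac{x^{-t} h}{\Pi_n} \right)
= L_f\left( \frac{x^{-t} h}{\Pi_n} \right) + (X - f(z)) \sum_{j=1}^n \, \gamma_j \, h(x_j) .
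\end{equation*}
Here $\ord f \geq 0$. Since $\ord \ell_j(x_j) = -j(j-1)$, we also have $\ord \gamma_j = j^2 + 2(t-1)j$.

Insert this decomposition into\,\eqref{eq-Heine} and expand.
In each term a variable~$y_i$ is either evaluated at some~$x_{j_i}$,
or is left to~$L_f$, in which case we put $j_i = 0$.
In a non-zero term the positive~$j_i$ are distinct.
Assuming $j_1 \geq \cdots \geq j_n$, we thus have $0\leq j_i \leq n+1-i$.
The coefficients of $y_i - y_l$ ($i<l$) now have order~$\geq -2j_i$.
Hence the term is a polynomial in~$X$ whose coefficients have order at least
\begin{equation*}
\sum_{i=1}^n \, \bigl( j_i^2 + 2(t-1) j_i - 4(n-i) j_i \bigr) \; \geq \; n^3 \int_0^1 \mu(u) \, du - O(n^2) ,
\end{equation*}
where
\begin{equation*}
\mu(u) = \min_{0\leq v \leq 1-u} \bigl( v^2 - (3-4u)v \bigr) =
\begin{cases}
(1-u)(3u-2) & \text{if} \;\, 0\leq u \leq 1/2, \\
-(3-4u)^2/4 & \text{if} \;\, 1/2 \leq u \leq 3/4, \\
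0 & \text{if} \;\, 3/4 \leq u \leq 1.
\end{cases}
\end{equation*}
The integral is equal to $-1/2 - 1/48$. Together with\,\eqref{def-P}, this proves Part\,(c).

\subsection{Proof of Theorem\,\ref{th-denom}}

Up to units of~$\ZZ[z,z^{-1}]$, the denominators in\,\eqref{eq-entry} are products of
factors $1-q^k$ ($k\neq 0$) and $1-zq^r$. Each of these is a unit times a product of distinct cyclotomic polynomials in~$z$.

Let $\Phi$ be a cyclotomic polynomial and $w$ be the $\Phi$-adic valuation of~$\QQ(z)$.
We extend~$w$ to polynomials in~$X$ by taking the minimum over the coefficients. Set
\begin{equation*}
e(\Phi) = \max \bigl( 0, -w(P_{n,t}) \bigr)
\quad\text{and}\quad
\Omega_{n,t} = \prod_{\Phi} \, \Phi^{e(\Phi)} .
\end{equation*}
Cyclotomic polynomials being monic, we have $\Omega_{n,t} \, P_{n,t} \in \ZZ[z,z^{-1},X]$.
Our task is to bound the integers~$e(\Phi)$.

Let $\zeta$ be a root of~$\Phi$. We define the \emph{level} of~$\Phi$ to be the order~$m$ of the root of unity $\omega = \delta\zeta^2$.
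For $k\neq 0$, the valuation $w(1-q^k)$ is $1$ if $m$ divides~$k$, and is~$0$ otherwise.
We say that $\Phi$ is \emph{resonant} if $\zeta\omega^r = 1$ for some integer~$r$.
These integers~$r$ then form the class modulo~$m$ of some $r_0$ with $0\leq r_0 < m$.
We have $w(L(x^r)) = -1$ for $r$ in this class, and $w(L(x^r)) = 0$ in all other cases.
Writing $u_+ = \max(u,0)$, we set
\begin{equation*}
\rho = (n-1-t-r_0)_+ + (t+1+r_0-m)_+
\end{equation*}
if $\Phi$ is resonant, and $\rho = 0$ if it is not.

\begin{prop}\label{prop-local}
Let $\Phi$ be a cyclotomic polynomial of level~$m$.

(1) If $m > n/2$, then $e(\Phi) \leq 2(n-m)_+ + \rho$.

(2) In all cases, $e(\Phi) \leq n + n^2/(4m)$.

(3) If $\Phi$ is not resonant, then $e(\Phi) \leq n$.
\end{prop}

\begin{proof}
For a residue class~$C$ modulo~$m$, let $\nu_C$ be the number of its elements in $\{1,\ldots,n\}$,
and let $\nu'_C$ be the number of those which exceed~$m$. Any two of the integers~$\nu_C$ differ by at most~$1$.

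According to\,\eqref{eq-entry} we have $M_{n,t} = M' + \sum_C M_C$,
where $M'$ is the matrix with entries~$L(S_{a+b})$ and $M_C$ collects the terms with $j\in C$.
We first estimate the minors of these matrices.

All entries of~$M'$ have valuation~$\geq -1$.
By\,\eqref{eq-exponents}, the $(a,b)$-entry can have negative valuation only if $\Phi$ is resonant and
\begin{equation*}
a+b-t-n \geq r_0 \qquad\text{or}\qquad a+b-t \leq r_0 - m .
\end{equation*}
This forces $a \geq r_0+t+1$ or $a \leq t+r_0-m$, so that at most $\rho$~rows are concerned.
Thus a minor of size~$k$ of~$M'$ has valuation at least $-\min(k,\rho)$.

By the Cauchy--Binet formula, a minor of size~$k$ of~$M_C$ is a sum, over the $k$-element subsets~$J$ of $C\cap\{1,\ldots,n\}$,
of products of the form
\begin{equation*}
\det \bigl( x_j^{a} \bigr)_{j\in J, \, a} \; \det \bigl( x_j^{b} \bigr)_{j\in J, \, b} \; \prod_{j\in J} \, \gamma_j \, (X - H_{j-1}) .
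\end{equation*}
Each of the two determinants is divisible by the Vandermonde determinant of the~$x_j$ ($j\in J$),
hence has valuation $\geq k(k-1)/2$.
Moreover, $w(\gamma_j) = 1-\nu_C$, while $w(X - H_{j-1})$ is at least~$-1$, and is~$0$ if $j\leq m$.
So the minor has valuation at least $-k(\nu_C - k) - \min(k,\nu'_C)$.

Lemma\,\ref{lem-det}\,(2) now provides non-negative integers $k'$ and~$k_C$ with $k' + \sum_C k_C = n$ such that
\begin{equation}\label{eq-minors}
- w(P_{n,t}) \leq \min(k',\rho) + \sum_C \, \bigl( k_C(\nu_C - k_C) + \min(k_C,\nu'_C) \bigr) .
\end{equation}

(1) If $m>n/2$, then $(n-m)_+$ classes satisfy $\nu_C = 2$ and $\nu'_C = 1$; each contributes at most~$2$ to\,\eqref{eq-minors}.
The other classes satisfy $\nu_C\leq 1$ and $\nu'_C = 0$, and their contributions are~$\leq 0$.

(2) The right-hand side of\,\eqref{eq-minors} is at most $n + \sum_C \lfloor \nu_C^2/4 \rfloor$.
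Choose an integer~$h$ such that $|\nu_C - 2h| \leq 1$ for all~$C$. Then $\lfloor \nu_C^2/4 \rfloor = h(\nu_C - h)$, whence
\begin{equation*}
\sum_C \, \lfloor \nu_C^2/4 \rfloor = h(n - mh) \leq \frac{n^2}{4m} \, .
\end{equation*}

(3) Assume that $\Phi$ is not resonant. We claim that every Laurent polynomial~$S$ in~$x$ over~$\QQ(z)$ satisfies
\begin{equation}\label{eq-values}
w(L(S)) \geq \min_{k\geq 0} \, w\bigl( S(q^k) \bigr) .
\end{equation}
Indeed, let $\chi(Y) = \prod_r (Y - zq^r)$, where $r$ runs over the exponents occurring in~$S$.
As $w(\chi(1)) = 0$, the coefficients of the polynomial
\begin{equation*}
\sum_k \, h_k Y^k = \frac{\chi(1) - \chi(Y)}{\chi(1)\, (1-Y)}
\end{equation*}
have non-negative valuation. Its value at~$zq^r$ is~$L(x^r)$ for each of these exponents.
Thus $L(S) = \sum_k h_k z^k S(q^k)$, and\,\eqref{eq-values} follows.

We now replace the basis $1, x, \ldots, x^{n-1}$ by the basis $\ell_1, \ldots, \ell_n$. Set
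\begin{equation*}
g_{ij} = \frac{x^{-t} \, \ell_i \, \ell_j}{\Pi_n} = \frac{x^{-t} \, \Pi_n}{(1-q^ix)(1-q^jx)} \qquad (1\leq i,j \leq n).
\end{equation*}
The determinant of the matrix~$(L(g_{ij}))$ is a $\QQ(z)$-multiple of~$P_{n,t}$.
The variable~$X$ occurs in this matrix only on the diagonal, with coefficients $\gamma_i \, \ell_i(x_i)^2$.
The latter have valuation $\nu_i - 1$, where $\nu_i = \nu_C$ for the class~$C$ of~$i$. Therefore,
\begin{equation}\label{eq-Lagrange}
w(P_{n,t}) = w\bigl( \det (L(g_{ij})) \bigr) - \sum_{i=1}^n \, (\nu_i - 1) .
\end{equation}

Let $k\geq 0$, let $C$ be the class of~$-k$, and let $\mathbf 1_C$ be its indicator function.
For every~$i$ we have $\nu_C/2 - \mathbf 1_C(i) \geq \nu_i/2 - 1$. Hence
\begin{equation*}
w\bigl( g_{ij}(q^k) \bigr) = \nu_C - \mathbf 1_C(i) - \mathbf 1_C(j) \geq \frac{\nu_i + \nu_j}{2} - 2 .
\end{equation*}
We deduce that
\begin{equation}\label{eq-gij}
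w\bigl( L(g_{ij}) \bigr) \geq \frac{\nu_i + \nu_j}{2} - 2 .
\end{equation}
For $i\neq j$ this follows from\,\eqref{eq-values}, since $g_{ij}$ is a Laurent polynomial.
For $i=j$ write $g_{ii} = S + c/(1-q^ix)$, where $S$ is a Laurent polynomial and $c = x_i^{-t} \ell_i(x_i)$ has valuation~$\nu_i - 1$.
The values of $c/(1-q^ix)$ at the points~$q^k$ have valuation $\geq \nu_i - 2$, and so has its image under~$L$.
Applying\,\eqref{eq-values} to~$S$, we obtain\,\eqref{eq-gij} again.

By\,\eqref{eq-gij} the determinant in\,\eqref{eq-Lagrange} has valuation at least $\sum_i (\nu_i - 2)$.
Hence $w(P_{n,t}) \geq -n$.
\end{proof}

We next list the resonant polynomials. The cyclotomic polynomials of level~$m$ are at most two in number,
and they have $2\varphi(m)$ roots altogether, where $\varphi$ is Euler's function.
Given $\omega$ of order~$m$, the number $\zeta = \omega^{-r}$ satisfies $\delta\zeta^2 = \omega$
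if and only if $\omega^{2r+1} = \delta$. This leads to the following description.

\begin{itemize}
\item[(i)]
If $\delta = -1$, resonance occurs exactly when $m\equiv 2 \pmod 4$.
It concerns all $2\varphi(m)$ roots, and $r_0 = (m-2)/4$ or $r_0 = (3m-2)/4$.

\item[(ii)]
If $\delta = 1$, resonance occurs only when $m$ is odd. It concerns $\varphi(m)$ roots, and $r_0 = (m-1)/2$.
\end{itemize}

Now let $(n,t)$ be balanced. Proposition\,\ref{prop-local} shows that $e(\Phi) = 0$ unless $m = O(n)$,
and that $\sum_\Phi e(\Phi) = O(n^2\log n)$. More precisely, it gives
\begin{equation*}
e(\Phi) \leq
\begin{cases}
n \, g_0(m/n) & \text{if $\Phi$ is not resonant,} \\
n \, g_0(m/n) + n \, g_1(m/n) + O(1) & \text{if $\Phi$ is resonant,}
\end{cases}
\end{equation*}
where $g_0(u) = \min(1, 2(1-u)_+)$ and
\begin{equation*}
g_1(u) =
\begin{cases}
1/(4u) & \text{if} \;\, u\leq 1/2, \\
(1/2 - u/4)_+ + (1/2 - 3u/4)_+ & \text{if} \;\, u > 1/2 \;\, \text{and} \;\, \delta = -1, \\
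(1-u)_+ & \text{if} \;\, u > 1/2 \;\, \text{and} \;\, \delta = 1.
\end{cases}
\end{equation*}

Recall that $\sum_{m\leq y} \varphi(m)/m \sim 6y/\pi^2$.
The odd integers account for two thirds of this sum, and the integers $m\equiv 2 \pmod 4$ for one sixth.
The functions $ug_0(u)$ and $ug_1(u)$ are bounded, piecewise continuous and of bounded support.
Approximating them by step functions, we obtain
\begin{equation*}
\deg \Omega_{n,t} \leq \frac{12}{\pi^2} \, n^3
\left( \int_0^\infty u g_0(u) \, du + \lambda \int_0^\infty u g_1(u) \, du + o(1) \right) ,
\end{equation*}
where $\lambda = 1/6$ if $\delta = -1$ and $\lambda = 1/3$ if $\delta = 1$.
The first integral is equal to $1/8 + 1/6 = 7/24$. The second term is equal to
\begin{equation*}
\frac16 \left( \frac18 + \frac{9}{32} + \frac{5}{864} \right) = \frac{89}{1296}
\qquad\text{or}\qquad
\frac13 \left( \frac18 + \frac{1}{12} \right) = \frac{90}{1296} \, ,
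\end{equation*}
according as $\delta = -1$ or $\delta = 1$.
Since $7/24 + 90/1296 = 13/36$, Theorem\,\ref{th-denom} follows.

\subsection{Proof of Theorem\,\ref{th-nonzero}}

We adapt Kronecker's rationality criterion to interpolation at several points.
Set $z = z_0$ and $X = f(z_0)$, so that $L$ takes complex values. Consider
\begin{equation*}
G(y) = \sum_{k\geq 0} \, \frac{z^k}{1-q^ky}
\qquad\text{and}\qquad
G_\infty(y) = - \sum_{r\geq 1} \, L(x^{-r}) \, y^{-r} .
\end{equation*}
We regard $G_\infty$ as a formal series. The function~$G$ is meromorphic in~$\CC$.
It has infinitely many poles, so it is not rational.
Its Taylor series at~$0$ is $\sum_{r\geq 0} L(x^r) \, y^r$, and $G(q^j) = L(1/(1-q^jx))$ for $j\geq 1$.

Let $g$ be a linear combination of the functions $x^r$ and $1/(1-q^jx)$ with $j\leq n$.
Then $L(g)$ is the sum of the residues of $g(1/y) \, G(y) \, dy/y$ at $0, q, \ldots, q^n$
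and of the residue of $g(1/y) \, G_\infty(y) \, dy/y$ at infinity.
This is immediate for each of the functions $x^r$ and $1/(1-q^jx)$.

Let $t = \lfloor n/2 \rfloor$ and
\begin{equation*}
D_n(y) = y^{n-1-t} \, \prod_{j=1}^n \, (y-q^j) , \qquad N = \deg D_n = 2n-1-t .
\end{equation*}
For $g = x^{c-t}/\Pi_n$ we have $g(1/y)/y = y^{2n-2-c}/D_n(y)$.
Suppose that $\det M_{n,t} = 0$. Then there is a non-zero polynomial~$B_n$ of degree~$\leq n-1$ with the following property:
for $0\leq b \leq n-1$, the residues of $y^bB_nG \, dy/D_n$ at the zeros of~$D_n$
and the residue of $y^bB_nG_\infty \, dy/D_n$ at infinity add up to zero.

Let $A$ be a polynomial interpolating $B_nG$ at the zeros of~$D_n$, counted with multiplicities.
The residues of $y^bA \, dy/D_n$ on the projective line also add up to zero.
So $y^b(B_nG_\infty - A) \, dy/D_n$ has no residue at infinity for $0\leq b \leq n-1$.
In other words, $(B_nG_\infty - A)/D_n$ is a polynomial plus~$O(y^{-n-1})$.
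Adding a multiple of~$D_n$ to~$A$, we obtain a polynomial~$A_n$ such that
\begin{itemize}
\item[(i)] $B_nG - A_n$ vanishes at the zeros of~$D_n$, counted with multiplicities;
\item[(ii)] $B_nG_\infty - A_n = O(y^{N-n-1})$ at infinity.
\end{itemize}

Assume now that the determinant vanishes for all large~$n$.
The polynomial~$D_{n+1}$ is a multiple of~$D_n$ and has degree~$\leq N+2$. We have
\begin{equation*}
A_nB_{n+1} - A_{n+1}B_n = B_n \, (B_{n+1}G - A_{n+1}) - B_{n+1} \, (B_nG - A_n) ,
\end{equation*}
and the same identity holds with $G_\infty$ in place of~$G$.
By\,(i) the left-hand side is divisible by~$D_n$, and by\,(ii) its degree is at most~$N-1$. Hence it is zero.
The rational function $Q = A_n/B_n$ is thus independent of~$n$ for large~$n$.

The meromorphic function $G-Q$ is not identically zero.
It has finite order at~$0$, and it vanishes at only finitely many of the points~$q^j$, because these tend to~$0$.
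Since $B_nG - A_n = B_n \, (G-Q)$, Condition\,(i) forces $B_n$ to have at least $N - O(1) = 3n/2 - O(1)$ zeros,
counted with multiplicities. For large~$n$ this contradicts $\deg B_n \leq n-1$, and Theorem\,\ref{th-nonzero} is proved.

\appendix

\section{Two classical identities}\label{sec-det}

The first identity below is due to Heine and Andr\'eief; the second one is a form of Laplace's expansion.

\begin{lemma}\label{lem-det}
(1) Let $\mathcal L$ be a linear map from the polynomials in one variable over a field
to a commutative algebra over this field. Then
\begin{equation*}
n! \, \det \bigl( \mathcal L(y^{a+b}) \bigr)_{0\leq a,b \leq n-1}
= \mathcal L^{\otimes n} \Bigl( \, \prod_{i<l} \, (y_i - y_l)^2 \Bigr) ,
\end{equation*}
where $\mathcal L^{\otimes n}(y_1^{c_1} \cdots y_n^{c_n}) = \mathcal L(y^{c_1}) \cdots \mathcal L(y^{c_n})$.

(2) Let $M_1, \ldots, M_s$ be square matrices of size~$n$ over a commutative ring.
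Then $\det(M_1 + \cdots + M_s)$ is a sum of products $\pm \mu_1 \cdots \mu_s$,
where $\mu_i$ is a minor of~$M_i$ of size $k_i \geq 0$ and $k_1 + \cdots + k_s = n$.
\end{lemma}

\begin{proof}
(1) Expand the two Vandermonde determinants. The right-hand side becomes
\begin{equation*}
\sum_{\sigma, \sigma'} \, \operatorname{sgn}(\sigma\sigma') \, \prod_{i=0}^{n-1} \, \mathcal L\bigl( y^{\sigma(i) + \sigma'(i)} \bigr) ,
\end{equation*}
where $\sigma$ and~$\sigma'$ run over the permutations of $\{0,\ldots,n-1\}$.
For each~$\sigma$ the sum over~$\sigma'$ is the determinant on the left.

(2) By multilinearity, the determinant is a sum of determinants each of whose rows is taken from one of the matrices~$M_i$.
Apply Laplace's expansion to the resulting partition of the rows.
\end{proof}

\end{document}
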